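\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Does the slope of the steady branch decide whether a front coarsens?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Politi and Misbah proposed that an unstable front coarsens if and only if the period $\lambda$ of its steady states increases with their amplitude. We study this criterion for the full nonlinear dynamics of their two classes of models, in any dimension. For conserved models we prove that a branch decreasing to a positive limit $\lambda_\infty$ forbids coarsening, uniformly in the system size. For nonconserved models we prove the opposite: every Lipschitz force with such a branch produces coarsening from Gaussian data. For asymptotically linear forces we determine the late-stage pattern. Whatever the slope of the branch, nonconserved models coarsen as $t^{1/2}$ and conserved models select the wavelength $\sqrt2\,\lambda_\infty$. The criterion therefore fails in both directions.
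\end{abstract}

\maketitle

{\it Introduction -}
When a flat front is unstable at all large wavelengths, the size of the emerging pattern may grow forever or may remain bounded. It would be very useful to tell these cases apart from the steady states alone. Politi and Misbah \cite{PM04} addressed this problem, in dimension $d=1$, for
\be
\partial_t u=(-\Delta)^b\,[\Delta u+f(u)] . \label{model}
\ee
Here $b=0$ gives the generalized Ginzburg-Landau (GL) class, $b=1$ gives the generalized Cahn-Hilliard (CH) class, and $f=-F$ in their notation. They showed that the phase diffusion coefficient $D$ of a steady state of amplitude $A$ and period $\lambda(A)$ has the sign of $-\lambda'(A)$. They inferred that an increasing branch gives perpetual coarsening, a decreasing branch a frozen wavelength, and a maximum of the branch an arrest at that maximum.

The calculation of $D$ was later extended to variable coefficients \cite{PM06} and to two dimensions \cite{MP09}, and the criterion is now a standard tool \cite{reviews}. Rigorous work has concentrated on double-well potentials: spectra of periodic states \cite{Howard}, prepared coarsening solutions \cite{ER}, and upper bounds on the rate \cite{KO}. We know of no proof or disproof of the step from the sign of $D$ to the fate of a time-dependent solution.

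We examine this step through the wavelength
\be
L(t)=\frac{2\pi}{q(t)},\qquad q^2=\frac{\av{|\nabla u|^2}}{\av{u^2}} ,
\ee
and call $L\to\infty$ coarsening. Three results will be proved, for every $d\ge1$.

(I) If $f$ is globally Lipschitz and $\lambda(A)$ is nonincreasing, the GL model with positively correlated Gaussian data {\it does} coarsen.

(II) If $\lambda(A)$ is nonincreasing with limit $\lambda_\infty>0$, no CH solution of negative energy coarsens. An explicit bound on $L$ holds at all times and for all system sizes.

(III) If $f$ is linear up to a term of sublinear power growth, Gaussian data give $L\simeq4\pi\sqrt{t/d}$ (GL) and $L\to\sqrt2\,\lambda_\infty$ (CH), for any shape of the branch. The normalized profile has a universal limit law.

The formula for $D$ is not in question. It describes the vicinity of the steady states, and the solutions studied here do not remain there.

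{\it Steady states and initial data -}
Let $f$ be smooth and odd, with $f'(0)=1$, and put $V(u)=\int_0^uf$. The branch consists of the oscillations of $u''+f(u)=0$ between $\pm A$, and it starts at $\lambda_0=2\pi$. A positive zero of $f$ would make the period diverge, so $f>0$ on $(0,\infty)$ if $\lambda$ is nonincreasing.

Write $\tilde\lambda(E)$ for the period at energy $E=V(A)$, and $U$ for the inverse of $V$ on $u>0$. Then $\tilde\lambda(E)=2\sqrt2\int_0^EU'(v)(E-v)^{-1/2}dv$. Abel's inversion \cite{Abel} gives
\be
\frac{u}{\sqrt{2V(u)}}=\frac1{4\pi}\int_0^1\frac{\tilde\lambda(sV(u))}{\sqrt{1-s}}\,ds .
\ee
For a nonincreasing branch, $2V/u^2$ is therefore nondecreasing in $|u|$, from $1$ to $K=(2\pi/\lambda_\infty)^2$. Hence
\be
uf(u)\ge2V(u),\qquad u^2\le2V(u)\le Ku^2 . \label{abel}
\ee
If $f$ is globally Lipschitz, $K$ is finite.

We consider two kinds of solutions. The first are smooth and periodic, with any period and with zero mean if $b=1$; then $\av{\cdot}$ is the spatial average. The second are stationary random fields on $\mathbb R^d$; then $\av\cdot$ is the expectation and $f$ is assumed globally Lipschitz. We write $\|X\|=\av{X^2}^{1/2}$.

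Random data are built from a spatial white noise $W$. We call them {\it local} if $u_0(x)$ is the translate by $x$ of a functional of $W$ in a fixed ball. The functional must be odd in $W$ and invariant under $O(d)$, with $\av{|u_0|^3}+\|\nabla u_0\|^2<\infty$. Examples are the {\it Gaussian data} $\varphi*W$ and the bounded data $\chi*\tanh(\varphi*W)$. Here $\varphi$ and $\chi$ are nonzero, smooth, radial and compactly supported, and they may be arbitrarily small. Picard iteration gives a unique global mild solution with finite third moments. It is stationary, isotropic and odd in $W$, so that $\av u=\av{f(u)}=0$.

{\it Lyapunov functional -}
Define
\begin{gather}
N=\av{u(-\Delta)^{-b}u},\qquad G=\av{2V(u)-|\nabla u|^2},\nonumber\\
P=\av{uf(u)-2V(u)},\qquad R=G/N ,
\end{gather}
and assume $N(0)<\infty$. The energy, i.e.\ the density of the Lyapunov functional, is $-G/2$. In the one-dimensional CH model $u$ is a slope and $N$ is the mean square height. Eq.~(\ref{model}) gives \cite{note_reg}
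\be
\dot N=2(G+P),\qquad \dot G=2\av{\partial_tu\,(-\Delta)^{-b}\partial_tu}.\label{ident}
\ee
As in Levine's concavity method \cite{Levine}, the Cauchy-Schwarz inequality yields
\be
N\dot G\ge\tfrac12\dot N^2=\dot N\,(G+P). \label{CS}
\ee

Suppose that the branch is nonincreasing and that $G(0)>0$. Then $G$ stays positive, and $P\ge0$ by Eq.~(\ref{abel}). Eqs.~(\ref{ident}) and (\ref{CS}) give
\be
\dot R\ge\frac{2P(G+P)}{N^2}\ge\frac{2RP}{N},\qquad
\frac{\dot N}{N}=2R+\frac{2P}N .
\ee
So $R$ is nondecreasing, and
\be
e^{2R(0)t}\le\frac{N(t)}{N(0)}\le\frac{R(t)}{R(0)}\,e^{2\int_0^tR}. \label{Ngrowth}
\ee

If $K<\infty$, Eq.~(\ref{abel}) gives $G\le(K-q^2)\|u\|^2$. Jensen's inequality for the spectral measure of $u$ gives $N\ge q^{-2b}\|u\|^2$. Therefore
\be
\omega(q(t))\ge R(t)\ge R(0),\qquad \omega(k)\equiv k^{2b}(K-k^2). \label{key}
\ee
The function $\omega$ is the dispersion relation at {\it large} amplitude. Its maximum $\omega_*$ is attained at $q_*=0$ for GL and at $q_*=\sqrt{K/2}$ for CH. This is why the two classes behave differently.

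{\it Nonconserved equations -}
Let $b=0$, let $f$ be globally Lipschitz with a nonincreasing branch, and take Gaussian data with $\varphi\ge0$. We first show that
\be
\rho\equiv\limsup_{t\to\infty}t^{-1}\ln\|u(t)\|
\ee
is at least $K$. We use an ordered family of solutions, in the spirit of Hirsch \cite{Hirsch}.

Choose a function $e\ge0$ of unit $L^2$ norm supported in the unit cube. Put $\xi=\int e\,dW$ and $p=\varphi*e$. Then $u_0=\xi p+u_0'$, where $u_0'$ is independent of the standard normal variable $\xi$. Let $u^\Lambda$ be the solution with data $\Lambda p+u_0'$. Its law is that of $u$ conditioned on $\xi=\Lambda$. By the comparison principle, $u^\Lambda$ is nondecreasing in $\Lambda$.

Suppose $\rho<K$, and fix $\delta>0$ with $K-2\delta>\max(\rho,0)$. Since $vf(v)\ge2V(v)$ and $2V/v^2\to K$, we have $f(v)\ge(K-\delta)v-C$ for $v\ge0$. Together with the Lipschitz bound, this gives
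\be
f(u+v)-f(u)\ge(K-\delta)v-C(1+|u|)
\ee
for all $u$ and all $v\ge0$. Take $\psi=\exp(-\eta\sqrt{1+|x|^2})$, with $\eta$ so small that $\Delta\psi\ge-\delta\psi$, and set
\be
J(\Lambda)=\int_0^\infty\!dt\,e^{-(K-2\delta)t}\!\int\!dx\,\psi\,\av{1+|u^\Lambda|}.
\ee
Our supposition gives $\av{J(\xi)}<\infty$, so $J(\Lambda)$ is finite for almost every $\Lambda$. Fix one such value $\Lambda'$. For $\Lambda>\Lambda'$, the quantity $y=\int\psi\av{u^\Lambda-u^{\Lambda'}}dx$ obeys
$\dot y\ge(K-2\delta)y-C\int\psi\av{1+|u^{\Lambda'}|}dx$. Hence
\be
e^{-(K-2\delta)t}y(t)\ge(\Lambda-\Lambda')\!\int\!\psi p\,dx-CJ(\Lambda').
\ee
The right side is positive for all large $\Lambda$, which forces $J(\Lambda)=\infty$. This contradiction proves $\rho\ge K$.

If $G$ never became positive, Eq.~(\ref{ident}) would give $\int_0^\infty\|\partial_tu\|^2dt<\infty$ and $\|u\|=O(\sqrt t)$. So, after a shift of the time origin, Eqs.~(\ref{Ngrowth}) and (\ref{key}) apply. The first gives $\lim R\ge\rho\ge K$, and the second gives $q^2\le K-R$. {\it Thus $L(t)\to\infty$}, which is result (I).

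{\it Conserved equations -}
Let $b=1$, let the branch be nonincreasing with $\lambda_\infty>0$, and let $G(0)>0$. Eq.~(\ref{key}) reads $q^2(K-q^2)\ge R(0)$. {\it Hence, at all times,}
\be
\lambda_\infty\le L(t)\le2\pi\sqrt{K/R(0)} . \label{frozen}
\ee
This is result (II). The system size does not appear. Since $K\|u\|^2\ge G\ge R(0)N$, the ratio $\sqrt N/\|u\|$ of height to slope is also bounded, while the amplitude grows exponentially by Eq.~(\ref{Ngrowth}).

No large initial amplitude is needed. By Eq.~(\ref{abel}), $R(0)\ge[1-q(0)^2]\,\|u_0\|^2/N(0)$. This is positive and independent of the amplitude as soon as $L(0)>\lambda_0$.

A version of the bound also holds when $\lambda_\infty=0$, if $uf-2V$ is a convex function of $V$. This covers the example $f=u+u^3$ of Ref.~\cite{PM04}. Consider a periodic solution and define $a(t)>0$ by $2V(a)=G$, so that $a\le\max|u|$. A nonnegative convex function vanishing at the origin is nondecreasing, so Jensen's inequality gives $G+P\ge af(a)$. Eq.~(\ref{CS}) becomes $2\dot a/a\ge\dot N/N$. Therefore $\sqrt N/\max|u|\le\sqrt{N(0)}/a(0)$ for as long as the solution exists.

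{\it The selected wavelength -}
We now drop all monotonicity assumptions and treat both classes together. Let $f$ be globally Lipschitz, with
\be
f(u)=Ku+g(u),\qquad |g(u)|\le C(1+|u|)^\gamma, \label{H}
\ee
where $K>0$ and $0<\gamma<1$. Large oscillations have the limiting period $\lambda_\infty=2\pi/\sqrt K$. We take local data.

Growing solutions of asymptotically linear equations on a bounded interval approach an eigenfunction \cite{BenGal}. Here the spectrum is continuous. The difficulty is to show that the nonlinear transient cannot empty a neighborhood of $q_*$.

Let $\Gamma_t$ have Fourier transform $e^{\omega(k)t}$, and put $B_t=(-\Delta)^b\Gamma_t$. Then
\be
u(t)=\Gamma_t*u_0+\int_0^tB_{t-s}*g(u(s))\,ds . \label{duh}
\ee
For every $\epsilon>0$, the $L^1$ norms of $\Gamma_t$ and $t^{b/2}B_t$ are $O(e^{(\omega_*+\epsilon)t})$. With the weight $e^{|x|}$ they are $O(e^{Ct})$. For $t\le1$ both facts are standard parabolic kernel bounds. For $t\ge1$ the first follows from a Sobolev norm of the Fourier transform, and the second from the semigroup property.

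Insert $|g|\le\eta|u|+C_\eta$ in Eq.~(\ref{duh}), with $\eta$ small. For any data, stationary or not, we get
\be
\sup_x\|u(x,t)\|\le C_\epsilon\big(1+\sup_x\|u_0(x)\|\big)e^{(\omega_*+\epsilon)t}. \label{grow}
\ee
Now let $\zeta\ge0$ be 1-Lipschitz, and let two data satisfy $\|u_0(x)-\tilde u_0(x)\|\le\delta e^{-\zeta(x)}$. Gronwall's lemma in the norm $\sup_xe^{\zeta(x)}\|\cdot\|$ gives
\be
\|u(x,t)-\tilde u(x,t)\|\le C\delta\,e^{Ct-\zeta(x)}. \label{cone}
\ee

Let $X_s$ be either $u(\cdot,s)$ or $g(u(\cdot,s))$. Let $X_s^r(x)$ be its conditional expectation given $W$ in the ball of radius $r$ around $x$. Resample $W$ outside the ball around the origin and use Eq.~(\ref{cone}) with $\zeta=(r-|x|)_+$. This gives
\be
\|X_s-X_s^r\|\le Ce^{Cs-r}. \label{loc}
\ee
Conditional expectations on disjoint balls are independent and centered. So any two such fields obey $|\av{X_s(0)Y_{s'}(x)}|\le Ce^{C(s+s')-|x|/2}$. If their norms are at most $Ce^{\alpha s}$ and $Ce^{\alpha s'}$, we take a weighted geometric mean with the Cauchy-Schwarz bound. For any $\alpha'>\alpha$ and some $\theta>0$,
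\be
|\av{X_s(0)Y_{s'}(x)}|\le Ce^{\alpha'(s+s')-\theta|x|}. \label{cov}
\ee
Their cross-spectral density, which is real and radial, is thus {\it analytic} in a fixed strip and bounded there by $Ce^{\alpha'(s+s')}$.

Assume now $\rho>0$, and note that $\rho\le\omega_*$ by Eq.~(\ref{grow}). Fix $\gamma\rho<\nu<\nu_1<\rho$. Since $\|g(u)\|\le C(1+\|u\|)^\gamma$, Eq.~(\ref{cov}) holds with $\alpha'=\nu$ for the fields $g(u(s))$ and $u_0$. Let $S_t(k)$ be the spectral density of $u(t)$, and put $\Sigma_t=e^{-2\omega t}S_t$. By Eq.~(\ref{duh}),
\begin{align}
\Sigma_t={}&S_0+2k^{2b}\!\int_0^t\! e^{-\omega s}S^{ug}_{s}\,ds\nonumber\\
&+k^{4b}\!\int_0^t\!\!\int_0^t\! e^{-\omega(s+s')}S^{gg}_{ss'}\,ds\,ds' ,
\end{align}
where $S^{ug}$ and $S^{gg}$ are the cross-spectral densities of those fields. The integrals converge locally uniformly in a complex neighborhood of $I=\{k\ge0:\omega(k)>\nu\}$. This set is an interval containing $q_*$, and the limit $\Sigma_\infty$ is analytic on it.

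Where $\omega\ge\nu_1$, Minkowski's inequality gives $|\sqrt{S_t}-e^{\omega t}\sqrt{\Sigma_\infty}|\le Ce^{\nu t}$. Where $\omega<\nu_1$, we use
$k^{2b+j}e^{\omega\tau}\le C(1+\tau^{-3/4})e^{\nu_1\tau}$, $j=0,1$, in Eq.~(\ref{duh}). Together these give
\be
\|\nabla^ju\|=\Big[\int_{\omega\ge\nu_1}\!\!k^{2j}e^{2\omega t}\Sigma_\infty\frac{d^dk}{(2\pi)^d}\Big]^{1/2}\!\!+O(e^{\nu_1t}). \label{laplace}
\ee
If $\Sigma_\infty$ vanished identically on $I$, we would have $\rho\le\nu_1$, a contradiction. Being analytic and nonnegative, and even in $k$, it therefore vanishes at $q_*$ to a finite even order $2n\ge0$. Laplace's method now shows that {\it every exponentially growing solution with local data has $\rho=\omega_*$ and}
\be
\begin{array}{ll}
L(t)\simeq4\pi\sqrt{t/(d+2n)}&\quad\hbox{(GL)},\\[2pt]
L(t)\to2\pi/q_*=\sqrt2\,\lambda_\infty&\quad\hbox{(CH)}.
\end{array}\label{laws}
\ee
For a nonincreasing branch, exponential growth holds whenever $N(0)<\infty$ and $L(0)>\lambda_0$, by Eq.~(\ref{Ngrowth}). This includes bounded data of arbitrarily small amplitude (take $\int\chi=0$ if $b=1$).

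{\it Gaussian data -}
We keep Eq.~(\ref{H}) and take Gaussian data with $\hat\varphi(q_*)\ne0$. We show that $\rho=\omega_*$ and $n=0$, for any shape of the branch.

Fix a vector $k_*$ of length $q_*$. Define $\xi$, $p$ and $u^\Lambda$ as before, choosing $e$ with $\hat e(k_*)\ne0$, so that $\hat p(k_*)\neq0$. By oddness, $\av{u^0}=0$. By Eq.~(\ref{cone}), $|\av{u^\Lambda(x,T)}|\le C_T|\Lambda|e^{-|x|}$. We can therefore define
\be
Z_T(\Lambda)=\int e^{-ik_*\cdot x}\av{u^\Lambda(x,T)}\,dx .
\ee
For $|\Lambda|\ge1$, Eqs.~(\ref{grow}) and (\ref{cone}) bound $\|g(u^\Lambda)-g(u^0)\|$ at $(x,s)$ both by $C|\Lambda|^\gamma e^{\gamma(\omega_*+\epsilon)s}$ and by $C|\Lambda|e^{Cs-|x|}$. A weighted geometric mean gives $C|\Lambda|^{\gamma'}e^{\nu's-\theta|x|}$, with $\gamma'<1$, $\nu'<\omega_*$ and $\theta>0$. The Fourier transform of Eq.~(\ref{duh}) then yields, uniformly in $T$,
\be
e^{-\omega_*T}Z_T(\Lambda)=\Lambda\,\hat p(k_*)+O(|\Lambda|^{\gamma'}).
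\ee
Since $\xi$ is unbounded, $\av{|Z_T(\xi)|^2}\ge c\,e^{2\omega_*T}$ with $c>0$.

Let $\xi_j$, $j\in\mathbb Z^d$, be the independent translates of $\xi$. For a cube $Q$ put $Y=\int_Qe^{-ik_*\cdot x}u(x,T)dx$. Then $\av{|Y|^2}/|Q|\to S_T(q_*)$ as $Q$ grows. The conditional expectations $\av{Y|\xi_j}$ are projections of the centered variable $Y$ on mutually orthogonal subspaces. They approach $e^{-ik_*\cdot j}Z_T(\xi_j)$ in mean square when $j\in Q$ is far from the boundary. Bessel's inequality gives
\be
S_T(q_*)\ge\av{|Z_T(\xi)|^2}\ge c\,e^{2\omega_*T}.
\ee
By Eq.~(\ref{cov}), this is incompatible with $\rho<\omega_*$. It also gives $\Sigma_\infty(q_*)\ge c$. {\it Thus Eq.~(\ref{laws}) holds with $n=0$.}

It remains to identify the profile. We follow the scheme of Piernot and Ying \cite{PY} for the decaying equation $\partial_tu=\Delta u-u^3$, $d\ge3$: restart at a large time $T$, discard the later nonlinear term, and apply a central limit theorem. Their variance bound also uses a projection, but it rests on the maximum principle, which CH lacks.

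Put $\ell=\sqrt t$ for GL and $\ell=1$ for CH. Let $\sigma(t)=\|\Gamma_t\|_{L^2}$. For $t\geq1$ it is of order $t^{-\kappa}e^{\omega_*t}$, with $\kappa=d/4$ (GL) or $\kappa=1/4$ (CH). By Eq.~(\ref{laplace}), $\|u\|^2/\sigma^2\to\Sigma_\infty(q_*)$.

Fix $0\le\beta<2$ and set $M=(1-\ell^2\Delta)^{\beta/2}$. For $0\le s\le t-1$, Plancherel's formula and $t/(t-s)\le1+s$ give
\be
\|MB_{t-s}\|_{L^2}\le C(1+s)^{\kappa+1}e^{-\omega_*s}\sigma(t),
\ee
and the same holds for $\Gamma_{t-s}$. For these $s$ we use the bound $Ce^{2\nu s}$ on the spectral density of $g(u(s))$. For $\tau=t-s\le1$, the symbol of $MB_\tau$ is at most $C\ell^\beta\tau^{-(2b+\beta)/(2b+2)}$, which is integrable, and we use $\|g(u(s))\|\le Ce^{\nu s}$. Hence, for some $\delta>0$,
\be
\limsup_{t\to\infty}\frac{\|M[u(t)-\Gamma_{t-T}*u(T)]\|}{\sigma(t)}\le Ce^{-\delta T}. \label{rem}
\ee
Taking $T=0$ shows that the stationary fields $u(\ell x,t)/\sigma(t)$ have bounded second moments in $H^\beta_{\rm loc}$. They are thus tight in $H^s_{\rm loc}$ for every $s<2$.

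Now fix $T$ and integrate $[\Gamma_{t-T}*u(T)](\ell x)/\sigma(t)$ against a test function $\phi$. The result is $\int w_t(y)u(y,T)dy$, where $|\hat w_t(k)|=|\hat\phi(\ell k)|e^{\omega(t-T)}/\sigma(t)$. Hence $\|w_t\|_{L^2}\le C_T$ and $\|w_t\|_{L^\infty}\le C_Tt^{-\kappa}$. The variance tends to $\Sigma_T(q_*)\int|\hat\phi|^2d\mu$. Here $\mu$ is the probability measure proportional to $e^{-2k^2}d^dk$ for GL, and the uniform one on the sphere $k=q_*$ for CH.

Replace $X=u(\cdot,T)$ by $X^r$. By Eq.~(\ref{loc}), the covariance of $X-X^r$ is at most $C_Te^{-r-\max(r,|x|/2)}$. Its integral vanishes as $r\to\infty$, so the error is small uniformly in $t$. Splitting $\int w_tX^r$ into unit cubes gives centered $m$-dependent variables $X_j$, with $m$ fixed and
\be
\textstyle\sum_j\av{|X_j|^3}\le C_T\|w_t\|_{L^\infty}\|w_t\|_{L^2}^2\to0 .
\ee
For such variables, normalized so that their sum has unit variance, the Kolmogorov distance of the sum from the normal law is at most $C(m,d)\sum_j\av{|X_j|^3}$ \cite{ChenShao}. We let $t$, $r$ and $T$ tend to infinity in this order and use Eq.~(\ref{rem}).

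{\it We conclude that $u(\ell x,t)/\|u(t)\|$ converges in law, in $H^s_{\rm loc}$ for all $s<2$, to the centered Gaussian field with spectral measure $\mu$.} This completes result (III). For GL the limit has covariance $e^{-|x|^2/8}$, like the auxiliary field of Ohta, Jasnow and Kawasaki \cite{OJK}. For CH it is the monochromatic random wave used by Cahn for the linear stage of spinodal decomposition \cite{Cahn}.

In $d=1$ the convergence holds in $C^1_{\rm loc}$, and the CH limit is a sinusoid with random nonzero amplitude and uniform phase. So the distance between the two zeros of $u$ surrounding the origin tends to $\lambda_\infty/\sqrt2$ in probability. For GL the same distance, divided by $\sqrt t$, has a limit law on $(0,\infty)$.

{\it The different scenarios -}
We now compare with the four scenarios of Ref.~\cite{PM04}, in $d=1$ and for Gaussian data with $\hat\varphi(q_*)\neq0$. The family
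\be
f_K(u)=Ku+\frac{(1-K)\,u}{(1+u^2)^2},\qquad K>0,
\ee
satisfies Eq.~(\ref{H}). The period formula
\be
\lambda(A)=4\int_0^1\!ds\,\Big[2\int_s^1\frac{f(A\tau)}{A\tau}\,\tau\,d\tau\Big]^{-1/2}
\ee
shows that $\lambda'(A)$ has the sign of $1-K$ for every $A>0$.

(i) For $K>1$ the branch decreases and every periodic steady state has $D>0$. Nevertheless the GL model coarsens, with $L\simeq4\pi\sqrt t$. The CH model does not coarsen, as predicted. Its final wavelength, however, is $\sqrt2\lambda_\infty$, which is smaller than the linearly fastest one, $\sqrt2\lambda_0$.

(ii) For $K<1$ the branch increases and $D<0$ everywhere. Nevertheless the CH wavelength tends to the finite value $\sqrt2\lambda_\infty$. There is also a deterministic version. Here $uf-2V\ge-(1-K)$ and $2V\le u^2$. Replace $G$ by $G-(1-K)$ and $P$ by $P+(1-K)$ in the derivation of Eq.~(\ref{key}). Every periodic solution with $G(0)>1-K$ then obeys, at all times,
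\be
q^2(1-q^2)\ge[G(0)-(1-K)]/N(0).
\ee

(iii) For $f=u(1-u^2+3u^4)/(1+u^4)$ the branch first rises, attains a maximum $\lambda^*>\lambda_0$, and ends at $\lambda_0/\sqrt3$. Neither model stops at $\lambda^*$. The GL model coarsens forever, and the CH model selects $\sqrt{2/3}\,\lambda_0$, a wavelength at which the flat front is linearly stable.

(iv) A branch with a minimum, for a force obeying Eq.~(\ref{H}), also gives the finite CH wavelength $\sqrt2\lambda_\infty$.

{\it Perspectives -}
For the forces of Eq.~(\ref{H}), the outcome is fixed by the end point of the branch and by the conservation law. The sign of $\lambda'(A)$ plays no role. Ref.~\cite{PM04} asks whether the coarsening law can be obtained from $D(\lambda)$. In this class it cannot: the GL wavelength leaves the bounded interval on which $D(\lambda)$ is defined, and it follows the same law for both signs of $D$.

The same paper asks about higher dimensions and nonlocal equations. All three results hold for every $d$, with the one-dimensional branch as input. The proof of Eq.~(\ref{key}) for periodic solutions also applies unchanged to the nonlocal mobilities $0<b<1$, and again bounds $L$.

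We have not treated unbounded branches, which include the double-well models, nor the step-meandering equation with slope-dependent coefficients. Nothing here contradicts the criterion in those cases. We have also not estimated the duration of the transient. For weak Gaussian data it may be very long, because our lower bound on $\Sigma_\infty$ uses rare large fluctuations.

\begin{thebibliography}{99}
\bibitem{PM04} P. Politi and C. Misbah, Phys. Rev. Lett. {\bf 92}, 090601 (2004).
\bibitem{PM06} P. Politi and C. Misbah, Phys. Rev. E {\bf 73}, 036133 (2006).
\bibitem{MP09} C. Misbah and P. Politi, arXiv:0904.2204.
\bibitem{reviews} P. Politi, arXiv:1502.06717; A. A. Nepomnyashchy, C. R. Physique {\bf 16}, 267 (2015); M. Fruchart and V. Vitelli, arXiv:2602.11111.
\bibitem{Howard} P. Howard, Nonlinear Differ. Equ. Appl. {\bf 18}, 1 (2011).
\bibitem{ER} J.-P. Eckmann and J. Rougemont, Commun. Math. Phys. {\bf 199}, 441 (1998).
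\bibitem{KO} R. V. Kohn and F. Otto, Commun. Math. Phys. {\bf 229}, 375 (2002).
\bibitem{Abel} L. D. Landau and E. M. Lifshitz, {\it Mechanics}, Sec.~12. Relations between monotonicity of the period and of the potential go back to Z. Opial, Ann. Polon. Math. {\bf 10}, 49 (1961).
\bibitem{note_reg} For random data these identities hold in the following sense. The Laplacian is self-adjoint on the Hilbert space of square integrable stationary fields. The mild formulation bounds $\|\nabla u\|$, hence $\|\nabla f(u)\|$, on finite time intervals. Maximal $L^2$ regularity for $(-\Delta)^{1+b}$ then makes $(-\Delta)^{-b/2}\partial_tu$ and $(-\Delta)^{1+b/2}u$ square integrable in time. So $N$ and $G$ are absolutely continuous and Eq.~(\ref{ident}) holds for almost every $t$.
\bibitem{Levine} H. A. Levine, Arch. Rational Mech. Anal. {\bf 51}, 371 (1973).
\bibitem{Hirsch} M. W. Hirsch, J. Reine Angew. Math. {\bf 383}, 1 (1988).
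\bibitem{BenGal} N. Ben-Gal, {\it Grow-up solutions and heteroclinics to infinity for scalar parabolic PDEs}, Ph.D. thesis, Brown University (2010).
\bibitem{PY} C. Piernot and K. Ying, arXiv:2604.08623.
\bibitem{ChenShao} L. H. Y. Chen and Q.-M. Shao, Ann. Probab. {\bf 32}, 1985 (2004), Theorem 2.6.
\bibitem{OJK} T. Ohta, D. Jasnow, and K. Kawasaki, Phys. Rev. Lett. {\bf 49}, 1223 (1982).
\bibitem{Cahn} J. W. Cahn, J. Chem. Phys. {\bf 42}, 93 (1965).
\end{thebibliography}
\end{document}
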